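\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Free unions of two finite geometries]
{Freeness versus Frobenius resonance for unions of two finite projective geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the logarithmic derivations of the union of two finite projective geometries sharing two complementary subspaces, and decide exactly when this union is free. In every positive characteristic and every rank at least four, this gives one-parameter families of irreducible free arrangements which are not divisionally free. In every rank at least six, it gives such families in which adding or deleting any hyperplane destroys freeness. We prove Terao's conjecture for all the corresponding lattices.
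\end{abstract}

\maketitle

\section{Introduction}

The starting point of this note is a criterion of A. A. du Plessis and C. T. C. Wall \cite{duPW}. A reduced complex plane curve of degree $d$, whose first Jacobian syzygy has degree $r<d/2$, is free exactly when its global Tjurina number is $(d-1)(d-r-1)+r^2$. A. Dimca \cite{D} deduced from it some cases of Terao's conjecture, which says that over a fixed field the freeness of a hyperplane arrangement $\A$ depends only on its intersection lattice $L(\A)$.

For complex line arrangements the conjecture is now known up to twenty lines \cite{Twenty}, while its extension to the generic splitting type fails for 21 lines \cite{AAS}. S. Tsujie \cite{Ts} has found a counterexample over $\F_{121}$, made of two reductions of one arrangement defined over a cubic number field. As in an earlier example of G. Ziegler \cite{Z}, freeness is destroyed there by a Frobenius derivation.

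One may ask whether this can also happen inside a family with constant lattice. Such a family must escape T. Abe's theory of divisional freeness \cite{Abe}, which gives a combinatorial sufficient condition for freeness, and few families are known to do so. The basic ones are the two families of 13 and 15 lines of Abe, Cuntz, Kawanoue and Nozawa \cite{ACKN}, found after the rigid example of Cuntz and Hoge \cite{CH}.

We construct infinitely many such families, in every positive characteristic and every rank $\ell\geq 4$, and determine their free loci completely. They turn out to satisfy Terao's conjecture. We do not settle the conjecture over $\C$, nor its version for arbitrary families.

Let $K$ be a field containing $\F_q$. Let $a,b\geq 1$, $\ell=a+b$ and
$$S=K[x_1,\dots,x_a,y_1,\dots,y_b].$$
Let $X$ be the $\F_q$-span of the $x_i$ and $Y$ the $\F_q$-span of the $y_j$. For a finite set $W$ of linear forms, $\A(W)$ denotes the arrangement defined by the nonzero elements of $W$. For $\kappa\in K\setminus \F_q$ we set
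$$W_1=X\oplus Y,\qquad W_2=X\oplus\kappa Y,\qquad \A_\kappa(a,b)=\A(W_1)\cup\A(W_2).$$
We write $\deg\kappa=[\F_q(\kappa):\F_q]$, which is $\infty$ when $\kappa$ is transcendental. The main result is the following.

\begin{thm}\label{thm1}
The arrangement $\A_\kappa(a,b)$ is free if and only if $\deg\kappa>\min(a,b)$. In this case its exponents are
$$1,\qquad q^a+q^b-1,\qquad q^i\ \ (a<i<\ell),\qquad q^j\ \ (b<j<\ell).$$
\end{thm}

An extra Frobenius derivation appears whenever $\deg\kappa<\ell$. It destroys freeness only when $\deg\kappa\leq\min(a,b)$, and these are precisely the values of $\kappa$ at which the lattice changes.

\begin{thm}\label{thm2}
Assume $\ell\geq 3$.

\noindent (i) The arrangements $\A_\kappa(a,b)$ with $\deg\kappa>\min(a,b)$ all have the same lattice $L_q(a,b)$. Only finitely many of them are linearly isomorphic to any given one.

\noindent (ii) Every essential arrangement with lattice $L_q(a,b)$, over any field, is linearly isomorphic to an arrangement as in (i). In particular, Terao's conjecture holds for $L_q(a,b)$.
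\end{thm}

For $H\in\A$, let $\A^H$ be the restriction of $\A$ to $H$. The next result shows that the freeness of these arrangements cannot be proved by addition, deletion or division.

\begin{thm}\label{thm3}
Let $\A=\A_\kappa(a,b)$ with $\deg\kappa>\min(a,b)$.

\noindent (i) If $a,b\geq 2$, then for every $H\in\A$ the number $|\A|-|\A^H|$ is larger than all the exponents of $\A$. Hence $\A\setminus\{H\}$ is never free, and $\A$ is not divisionally free.

\noindent (ii) If $a,b\geq 3$, then moreover $\A\cup\{H\}$ is not free for any hyperplane $H\notin\A$. Hence $\A$ is not recursively free.
\end{thm}

\begin{cor}\label{cor1}
Let $K$ be an infinite field of positive characteristic. For every $\ell\geq 4$ there is a one-parameter family of irreducible free arrangements in $K^\ell$, with constant lattice and infinitely many isomorphism classes, none of which is divisionally free. For $\ell\geq 6$ the family can be chosen so that none of them is recursively free.
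\end{cor}

To get the corollary, take $q=\operatorname{char}K$ and $a=\lfloor \ell/2\rfloor$. Irreducibility holds because $W_1$ is not a union of two proper subspaces. For the same reason, these arrangements are not modular joins of smaller ones, in contrast with the constructions in \cite{Ts2}.

The method uses the $\F_q$-linear polynomials of O. Ore \cite{Ore}. Moore determinants have been used to study other unions of finite geometries, all defined over $\F_q$, by Nian, Tsujie, Uchiumi and Yoshinaga \cite{NTUY}. A freeness condition of the form ``a certain power of the parameter differs from 1'' occurs for multiarrangements in the work of DiPasquale and Wakefield \cite{DW}, and the constants $c_j$ in Lemma \ref{lem3} play a similar role.

The second section recalls the facts needed on free arrangements and linear polynomials. Theorems \ref{thm1} and \ref{thm2} are proved in the third section, and Theorem \ref{thm3} in the last one.

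\section{Free arrangements and finite geometries}

All arrangements are central. For an arrangement $\A$ in $K^\ell$ with equations $\alpha_H$, we set
$$D(\A)=\{\theta\in\operatorname{Der}_K(S) : \theta(\alpha_H)\in\alpha_HS \text{ for all } H\in\A\}.$$
This module is graded by the degree of the coefficients of $\theta$.

\begin{definition}
The arrangement $\A$ is \emph{free} with \emph{exponents} $e_1,\dots,e_\ell$ if $D(\A)\cong\bigoplus_i S(-e_i)$.
\end{definition}

We use the following three results from \cite[Chapter 4]{OT}, valid over any field.

\begin{enumerate}
\item[(F1)] (Saito's criterion.) A set of $\ell$ elements of $D(\A)$ is a basis if and only if the determinant of its coefficient matrix is a nonzero constant multiple of $\prod_H\alpha_H$.
\item[(F2)] If $\A$ is free, then so is the subarrangement of all the hyperplanes containing a given flat.
\item[(F3)] If $\A$ and $\A\setminus\{H\}$ are both free, then $e=|\A|-|\A^H|$ is an exponent of $\A$. The exponents of $\A\setminus\{H\}$ are obtained by replacing one copy of $e$ by $e-1$.
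\end{enumerate}

We need only one consequence of each of the definitions of divisional and recursive freeness. If $\A$ is divisionally free \cite{Abe}, then for some $H\in\A$ the characteristic polynomial of $\A^H$ divides that of $\A$. By Terao's factorization theorem, $|\A|-|\A^H|$ is then an exponent of $\A$. If a nonempty $\A$ is recursively free \cite{OT}, then it is obtained from a free arrangement by adding or deleting one hyperplane.

\subsection{Linear polynomials}

An \emph{$\F_q$-linear polynomial} is a polynomial $\Phi=\sum_j\varphi_jT^{q^j}$ with $\varphi_j\in S$. Its \emph{order} is the largest $j$ with $\varphi_j\ne 0$. These polynomials are closed under composition. The polynomials
$$P=\prod_{x\in X}(T-x)=\sum_{i=0}^a p_iT^{q^i},\qquad R=\prod_{y\in Y}(T-y)=\sum_{i=0}^b r_iT^{q^i}$$
are $\F_q$-linear, see \cite{Ore}. Here $p_a=r_b=1$, the form $p_i$ has degree $q^a-q^i$, and $r_i$ has degree $q^b-q^i$. We set $p_i=0$ and $r_i=0$ for indices outside these ranges. The forms $p_0$ and $r_0$ are nonzero and involve disjoint sets of variables, so they are coprime.

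By an \emph{$\F_q$-structure} we mean the $\F_q$-span of a $K$-basis of $S_1$. Both $W_1$ and $W_2$ are $\F_q$-structures. The next lemma is classical.

\begin{lem}\label{lem1}
(i) An $\F_q$-linear polynomial vanishes on $X$ if and only if it equals $u\circ P$ for some $\F_q$-linear polynomial $u$, which is then unique. The same holds for $Y$ and $R$.

\noindent (ii) Let $W$ be an $\F_q$-structure. The rule $\theta(w)=\Phi(w)$ for $w\in W$ gives an isomorphism between $D(\A(W))$ and the $S$-module of $\F_q$-linear polynomials $\Phi$ of order $<\ell$.
\end{lem}

\begin{proof}
(i) The polynomials $P^{q^i}$ are monic of order $a+i$. Hence every $\F_q$-linear polynomial can be written uniquely as $u\circ P+\Phi_0$, with $\Phi_0$ of order $<a$. If $\Phi_0$ vanishes at the $q^a$ elements of $X$, then $\Phi_0=0$.

(ii) The derivation $\theta_j$ given by $\theta_j(w)=w^{q^j}$ for $w\in W$ lies in $D(\A(W))$. In a basis $w_1,\dots,w_\ell$ of $W$, the determinant of $\theta_0,\dots,\theta_{\ell-1}$ is the Moore determinant $\det(w_i^{q^j})$. Up to a nonzero constant, this is the product of the equations of $\A(W)$. Now apply (F1).
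\end{proof}

\subsection{The flats of codimension two}

Exchanging $X$ and $Y$ identifies $\A_\kappa(a,b)$ with $\A_{1/\kappa}(b,a)$. Replacing $Y$ by $\kappa Y$ exchanges $W_1$ and $W_2$, and again replaces $\kappa$ by $1/\kappa$. We use both symmetries freely.

Since $\kappa\notin\F_q$, the hyperplanes common to $\A(W_1)$ and $\A(W_2)$ are those of $\A(X)\cup\A(Y)$. Writing $[n]=(q^n-1)/(q-1)$, we get
\begin{equation}\label{size}
|\A_\kappa(a,b)|=2[\ell]-[a]-[b].
\end{equation}

We identify a flat $F$ with the $K$-space of linear forms vanishing on it, and denote by $m_F$ the number of hyperplanes of $\A_\kappa(a,b)$ containing it. A flat of codimension two is called \emph{rational} if it is the $K$-span of a 2-dimensional $\F_q$-subspace of $W_1$ or of $W_2$, and \emph{mixed} otherwise.

\begin{lem}\label{lem2}
A mixed flat lies on exactly two hyperplanes, with equations $x+y$ and $x'+\kappa y'$, where $x,x'\in X$ and $y,y'\in Y$ are all nonzero. A rational flat $F$ has $m_F=q+1$, unless $F=Kx+Ky$ with $x\in X$ and $y\in Y$, in which case $m_F=2q$.
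\end{lem}

\begin{proof}
A mixed flat lies on at most one hyperplane of each $\A(W_i)$, which gives the first claim.

For the second, we may assume that $F$ is spanned by $x+y$ and $x'+y'$ in $W_1$. It lies on $q+1$ hyperplanes of $\A(W_1)$. Suppose that it lies on one more hyperplane, so that
$$x''+\kappa y''=\lambda(x+y)+\mu(x'+y')$$
with $\lambda,\mu\in K$ and $x'',y''\neq 0$. If $x,x'$ are independent, then $\lambda,\mu\in\F_q$, which forces $\kappa\in\F_q$. If $y,y'$ are independent, then $\lambda,\mu\in\kappa\F_q$, with the same contradiction. Hence $F=Kx''+Ky''$. The hyperplanes containing this flat are given by $x''$, $y''$, $x''+cy''$ and $x''+c\kappa y''$ for $c\in\F_q^*$.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{thm1}}

We first compute the module of derivations for every $\kappa$. Put $k=\deg\kappa$ and
$$c_j=\kappa^{q^j-1}-1,\qquad J=\{j : 0\leq j<\ell,\ c_j=0\}.$$
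Thus $J$ consists of the multiples of $k$ in $[0,\ell-1]$, and $J=\{0\}$ if $k=\infty$. Consider the graded free module
$$M=\bigoplus_{i=0}^{b-1}S(-q^{a+i})\ \oplus\ \bigoplus_{i=0}^{a-1}S(-q^{b+i}),$$
with coordinates $u_0,\dots,u_{b-1},v_0,\dots,v_{a-1}$, and the linear forms on it
\begin{equation}\label{Ej}
E_j=\sum_{i=0}^{a-1}v_i\,r_{j-i}^{q^i}-\sum_{i=0}^{b-1}u_i\,p_{j-i}^{q^i}\qquad (0\leq j<\ell).
\end{equation}
Let $N\subset M$ be the submodule defined by the equations $E_j=0$ for $j\in J$.

\begin{lem}\label{lem3}
There is an isomorphism of graded $S$-modules
$$D(\A_\kappa(a,b))\cong N\oplus\bigoplus_{j\in J}S(-q^j).$$
\end{lem}

\begin{proof}
We have $D(\A_\kappa(a,b))=D(\A(W_1))\cap D(\A(W_2))$. By Lemma \ref{lem1} (ii), an element of this module is a pair $(\Phi,\Psi)$ of $\F_q$-linear polynomials of order $<\ell$ such that $\Phi$ on $W_1$ and $\Psi$ on $W_2$ define the same derivation. This means that
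$$\Psi(x)=\Phi(x)\ \text{ for } x\in X,\qquad \kappa^{-1}\Psi(\kappa y)=\Phi(y)\ \text{ for } y\in Y.$$
By Lemma \ref{lem1} (i), these conditions are equivalent to
$$\Psi-\Phi=u\circ P,\qquad \kappa^{-1}\Psi(\kappa T)-\Phi=v\circ R,$$
for unique polynomials $u=\sum_{i<b}u_iT^{q^i}$ and $v=\sum_{i<a}v_iT^{q^i}$.

The first equation just determines $\Phi$. Eliminating $\Phi$ from the second one gives
$$\kappa^{-1}\Psi(\kappa T)-\Psi(T)=v\circ R-u\circ P.$$
Writing $\Psi=\sum_j\psi_jT^{q^j}$ and comparing coefficients, we obtain
$$c_j\psi_j=E_j(u,v)\qquad (0\leq j<\ell).$$
For $j\notin J$ this equation determines $\psi_j$. For $j\in J$ it leaves $\psi_j$ arbitrary and imposes $E_j=0$. Finally, a derivation of degree $m$ corresponds to forms $\psi_j$, $u_i$, $v_i$ of degrees $m-q^j$, $m-q^{a+i}$, $m-q^{b+i}$ respectively, so the isomorphism is graded.
\end{proof}

By symmetry we may assume $a\leq b$. The equation $E_0=0$ is always present and reads $v_0r_0=u_0p_0$. Since $p_0$ and $r_0$ are coprime, its solutions are
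\begin{equation}\label{kos}
u_0=hr_0,\qquad v_0=hp_0,\qquad h\in S.
\end{equation}
They form a free module with one generator, of degree $q^a+q^b-1$.

\medskip

Suppose first that $k>a$. Every nonzero $j\in J$ then satisfies $1\leq j-a\leq b-1$. In $E_j$ the unknown $u_{j-a}$ has coefficient $-1$, and the other unknowns $u_i$ that occur have $i>j-a$. Taking the nonzero $j\in J$ in decreasing order, we can therefore solve the equations $E_j=0$ for the $u_{j-a}$.

It follows that $N$ is free, with coordinates $h$, the $v_i$ for $1\leq i<a$, and the $u_i$ for $1\leq i<b$ with $a+i\notin J$. Each eliminated coordinate $u_{j-a}$ corresponded to a summand $S(-q^j)$ of $M$, and Lemma \ref{lem3} adds this summand back. The index $j=0$ contributes $S(-1)$. Hence $\A_\kappa(a,b)$ is free with the stated exponents.

\medskip

Suppose now that $k\leq a$, and recall that $k\geq 2$. The hyperplanes containing the flat $x_1=\dots=x_k=y_1=\dots=y_k=0$ form the product of $\A_\kappa(k,k)$ with an empty arrangement. By (F2) it is enough to show that $\A_\kappa(k,k)$ is not free, so we assume $a=b=k$.

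Then $J=\{0,k\}$. After the substitution \eqref{kos}, the equation $E_k=0$ becomes
$$h(p_0-r_0)+\sum_{i=1}^{k-1}\left(v_i\,r_{k-i}^{q^i}-u_i\,p_{k-i}^{q^i}\right)=0.$$
Thus $N$ is the module of syzygies of $2k-1$ forms of positive degree in $2k$ variables. At a point of $\overline K{}^{2k}$ where these forms and $p_0$ all vanish, one has $P=R=T^{q^k}$, so the point is the origin. Hence the $2k-1$ forms are part of a homogeneous system of parameters, and they form a regular sequence. The Koszul complex shows that $N$ has projective dimension $2k-3\geq 1$. By Lemma \ref{lem3}, the arrangement is not free. \qed

\begin{ex}
For $(a,b)=(1,2)$ and any $\kappa\notin\F_q$, we get $2q^2+q$ lines in the projective plane, with exponents $1,q^2,q^2+q-1$. For $a=b=2$ and $\kappa\notin\F_{q^2}$, the exponents are $1,2q^2-1,q^3,q^3$. The smallest case of Theorem \ref{thm3} (i) therefore has 24 hyperplanes and exponents $1,7,8,8$. The smallest case of Theorem \ref{thm3} (ii) has 112 hyperplanes and exponents $1,15,16,16,32,32$.
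\end{ex}

\subsection{Proof of Theorem \ref{thm2}}

Label the hyperplanes by the forms $x$, $y$, $x+y$ and $x+\kappa y$, up to $\F_q^*$, so that the labels do not depend on $\kappa$. Replace $\kappa$ by an indeterminate $t$, and let $\Delta\in\F_q[t]$ be the determinant of $\ell$ of these forms.

Only the $b$ columns of the variables $y_j$ involve $t$, so $\deg\Delta\leq b$. If instead we divide the rows $x+ty$ by $t$, then only the $a$ columns of the variables $x_i$ involve $t^{-1}$. So $\Delta$ is also a power of $t$ times a polynomial of degree $\leq a$ in $t^{-1}$. Consequently, if $\Delta\neq 0$, each nonzero root of $\Delta$ has degree at most $\min(a,b)$ over $\F_q$.

Therefore the arrangements with $\deg\kappa>\min(a,b)$ all have the same bases, and hence the same lattice $L_q(a,b)$. The parameter $\kappa$ is a cross-ratio of the four hyperplanes $x_1$, $y_1$, $x_1+y_1$, $x_1+\kappa y_1$, and a given arrangement has only finitely many such cross-ratios. This proves (i).

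\medskip

Next we show that the lattice is different when $k=\deg\kappa\leq\min(a,b)$. Every basis for this $\kappa$ is a basis for the indeterminate $t$. Let $C\in GL_k(\F_q)$ be the companion matrix of the minimal polynomial of $\kappa^{-1}$. Consider the $2k$ forms
$$x_i+y_i,\qquad x_i+t\sum_{j=1}^kC_{ij}y_j\qquad (1\leq i\leq k),$$
together with the remaining coordinates. Their determinant is $\pm\det(tC-I)$, a nonzero polynomial vanishing at $t=\kappa$. So $\A_\kappa(a,b)$ has strictly fewer bases than the arrangements in (i), and its lattice is not isomorphic to $L_q(a,b)$.

\medskip

Finally, let $\B$ be an essential arrangement with lattice $L_q(a,b)$ over a field $K'$. It is a union $\B_1\cup\B_2$, where each $\B_i$ has the lattice of the projective space of dimension $\ell-1\geq 2$ over $\F_q$. By the fundamental theorem of projective geometry, $K'$ contains $\F_q$ and $\B_i=\A(W_i')$ for an $\F_q$-structure $W'_i$. The common hyperplanes give decompositions $W_i'=X_i'\oplus Y_i'$ into subspaces of dimensions $a$ and $b$, with
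$$\A(X_1')=\A(X_2'),\qquad \A(Y_1')=\A(Y_2').$$

Let $z_1,\dots,z_a$ be a basis of $X_1'$. Then $X_2'$ has a basis $\lambda_1z_1,\dots,\lambda_az_a$ with $\lambda_i\in K'$. A nonzero multiple of $z_1+\dots+z_a$ lies in $X_2'$, so all the ratios $\lambda_i/\lambda_1$ lie in $\F_q$. Thus $X_2'=\lambda X_1'$, and likewise $Y_2'=\mu Y_1'$, for some nonzero $\lambda,\mu\in K'$.

Since $\B_1\neq\B_2$, we have $\mu/\lambda\notin\F_q$, and $\B$ is linearly isomorphic to $\A_{\mu/\lambda}(a,b)$. The previous step gives $\deg(\mu/\lambda)>\min(a,b)$. Hence $\B$ is free by Theorem \ref{thm1}. \qed

\section{Adding or deleting a hyperplane}

In this section $\A=\A_\kappa(a,b)$ and $\deg\kappa>\min(a,b)$.

\subsection{Proof of Theorem \ref{thm3} (i)}

For $a,b\geq 2$ we have $q^a+q^b-1<2q^{\ell-2}\leq q^{\ell-1}$, so the largest exponent of $\A$ is $q^{\ell-1}$.

If $H\in\A(X)$, then $\A^H=\A_\kappa(a-1,b)$, and \eqref{size} gives
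$$|\A|-|\A^H|=2q^{\ell-1}-q^{a-1}>q^{\ell-1}.$$
The case $H\in\A(Y)$ is symmetric.

Otherwise we may assume that $H$ has equation $x+y$ with $x,y\neq 0$. One has
$$|\A|-|\A^H|=1+\sum_F(m_F-2),$$
where $F$ runs over the flats of codimension two lying on $H$. By Lemma \ref{lem2}, the flats which contribute are spanned by the $[\ell-1]$ two-dimensional subspaces of $W_1$ containing $x+y$. The flat $Kx+Ky$ contributes $2q-2$, and each of the others contributes $q-1$. Therefore
$$|\A|-|\A^H|=q^{\ell-1}+q-1>q^{\ell-1}.$$
The remaining claims follow from (F3) and the remark on divisional freeness in the second section. \qed

\subsection{Proof of Theorem \ref{thm3} (ii)}

Let $H\notin\A$ have equation $\alpha=\xi+\eta$, with $\xi\in KX$ and $\eta\in KY$. Set
$$\sigma=|\A|-|(\A\cup\{H\})^H|=\sum_F(m_F-1),$$
where $F$ runs over the flats of codimension two of $\A$ lying on $H$.

If $\A\cup\{H\}$ is free, then by (F3) the number $\sigma$ is an exponent of $\A$, and it is replaced by $\sigma+1$ for $\A\cup\{H\}$. The value $\sigma=1$ is impossible, since $\A\cup\{H\}$ would then have no derivation of degree one, whereas it has the Euler derivation. So it is enough to prove that
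\begin{equation}\label{goal}
\sigma\neq q^a+q^b-1\quad\text{ and }\quad \sigma\neq q^j\ \text{ for all } j\geq 4.
\end{equation}

For each $i$, the form $\alpha$ lies in the $K$-span of at most one 2-dimensional subspace of $W_i$. Indeed, otherwise it would be proportional to an element of $W_i$. A flat $Kx+Ky$ is spanned by subspaces of both $W_1$ and $W_2$. By Lemma \ref{lem2}, the rational flats therefore contribute at most $2q$ to $\sigma$.

Each mixed flat on $H$ contributes 1 and gives an expression
$$\alpha=\lambda(x+y)+\mu(x'+\kappa y'),\qquad \lambda,\mu\in K^*,$$
with $x,x',y,y'$ nonzero. Such a flat is determined by its hyperplane $x+y=0$. We say that it has type I if $\lambda/\mu\in\F_q$, type II if $\lambda/(\kappa\mu)\in\F_q$, and type III otherwise.

Let $X_\alpha\subset X$ and $Y_\alpha\subset Y$ be the smallest $\F_q$-subspaces whose $K$-spans contain $\xi$ and $\eta$ respectively. For a flat of type III, the pairs $(\lambda,\mu)$ and $(\lambda,\kappa\mu)$ are both $\F_q$-independent. Hence
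\begin{equation}\label{supp}
X_\alpha=\F_qx+\F_qx',\qquad Y_\alpha=\F_qy+\F_qy'.
\end{equation}

\medskip

\noindent\emph{Case 1: no flat on $H$ has type I or II.} By \eqref{supp} there are at most $(q^2-1)^2/(q-1)$ mixed flats on $H$. Thus
$$\sigma\leq q^3+q^2+q-1<\min(q^4,\,2q^3-1),$$
and \eqref{goal} holds because $a,b\geq 3$.

\medskip

\noindent\emph{Case 2: some flat on $H$ has type I or II.} Exchanging $X$ and $Y$ exchanges these two types, so we may assume that there is a flat of type I. After rescaling $\alpha$, we have
$$\alpha=x_0+y_0+\kappa y_0',\qquad x_0\in X,\quad y_0,y_0'\in Y\setminus\{0\}.$$
Here $X_\alpha=\F_qx_0$ and $Y_\alpha=\F_qy_0+\F_qy_0'$. If $x_0=0$, then $y_0$ and $y_0'$ are independent, since $H\notin\A$.

There is no flat of type II on $H$. Such a flat would give
$$\alpha=\lambda(x+\kappa^{-1}x'+y_1),\qquad x,x'\in X\setminus\{0\},\quad y_1\in Y.$$
Comparing the two expressions for $\alpha$, we get $x=ex_0$, $x'=e'x_0$, $y_0'=cy_0$ and $y_1=c'y_0$, with $e,e',c,c'\in\F_q^*$. Eliminating $\lambda$ gives $(1+c\kappa)(e\kappa+e')=c'\kappa$. This contradicts $\deg\kappa>2$.

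Any flat of type I on $H$ gives an expression $\alpha=\lambda(\tilde x+\tilde y+\kappa\tilde y')$ with $\tilde x\in X$ and $\tilde y,\tilde y'\in Y$. We claim that $\lambda\in\F_q$. This is clear if $x_0\neq 0$. If $x_0=0$, comparing the $\F_q$-spans of the coefficients gives $\lambda(\F_q+\F_q\kappa)=\F_q+\F_q\kappa$. For $\lambda\notin\F_q$ this would force $\F_q+\F_q\kappa=\F_q(\lambda)$, again contradicting $\deg\kappa>2$.

Hence every flat of type I on $H$ is spanned by
$$x+y_0\quad\text{ and }\quad x_0-x+\kappa y_0'$$
for some $x\in X$. Conversely, let $x\notin X_\alpha$. Then either $x$ and $x_0-x$ are independent, or $y_0$ and $y_0'$ are. By Lemma \ref{lem2}, these two forms span a mixed flat. In this way we get exactly $q^a-|X_\alpha|$ distinct mixed flats on $H$. By \eqref{supp}, every other mixed flat on $H$ lies on a hyperplane $x+y=0$ with $x\in X_\alpha\setminus\{0\}$ and $y\in Y_\alpha\setminus\{0\}$.

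If $x_0=0$, there are no such further flats, and the only rational flat on $H$ is $KY_\alpha$. Then $\sigma=q^a-1+q$.

If $x_0\neq 0$, there are at most $q^2-1$ further mixed flats. The rational flats on $H$ are $K(x_0+y_0)+Ky_0'$ and $K(x_0+\kappa y_0')+Ky_0$. They contribute $2q-1$ if they coincide and $2q$ otherwise.

In both situations
$$q^a+q-1\leq\sigma\leq q^a+q^2+q-1.$$
Since $a,b\geq 3$, this gives $q^a<\sigma<q^{a+1}$ and $\sigma<q^a+q^b-1$, which proves \eqref{goal}.

Thus $\A\cup\{H\}$ is never free. Together with (i), this shows that $\A$ is not recursively free. \qed

\end{document}
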